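# Crystal-Field-Induced Pairing in the Infinite-U Anderson Lattice: Analytic Results at Order 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract**

We treat analytically the static pairing interaction, at order $1/N$, of the infinite-$U$ Anderson lattice with a $\Gamma_7$ ground doublet and an excited $\Gamma_8$ quartet. Earlier numerical work gave evidence for $T_{1g}$ pairing, was inconclusive for $E_g$, and found no instability in $A_{1g}$ or $T_{2g}$. We show that at large crystal-field splitting the interaction between $\Gamma_8$ electrons is attractive at every momentum transfer. This produces an $A_{1g}$ instability without restriction to small $f$ filling. For small $f$ filling per flavor we solve the pairing problem exactly at leading order. The $A_{1g}$, $E_g$ and $T_{2g}$ channels become attractive at one explicit threshold, and $A_{1g}$ is always the strongest. At the next order every even-parity representation is attractive, which establishes the $T_{1g}$ instability in this regime. For an isolated doublet at low conduction density the interaction is negative definite on the whole $T_{1g}$ sector, and we obtain an explicit bound on the coupling.

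## I. INTRODUCTION

The subject of this paper is the pairing caused by slave-boson exchange in a cerium lattice whose $J=5/2$ multiplet is split by a cubic crystal field. Infinite on-site repulsion is represented by a boson amplitude and a Lagrange multiplier at each site [1,2]. Their Gaussian fluctuations give the quasiparticle interaction at order $1/N$.

In the $SU(N)$ model, Lavagna, Millis and Lee [3] found that this interaction is attractive in the $d$-wave channel; see also Refs. [4,5]. Zhang and Lee [6] included spin-orbit coupling in spherical symmetry and found no $s$-, $d$- or $g$-wave instability.

Trees and Cox [7] and Trees [8] added the cubic crystal field. They computed the boson self-energies numerically and averaged the interaction over a spherical Fermi surface, with one trial function per representation. The $T_{1g}$ average was negative but had not converged with the mesh. The $E_g$ result was inconclusive, and $A_{1g}$ and $T_{2g}$ were judged not to pair. Trees also noticed negative contributions from the "hot spots," where the $\Gamma_7$ hybridization vanishes.

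Later studies connected superconductivity in CeCu$_2$Si$_2$ with valence fluctuations [9] and with orbital crossovers [10,11]. After a full gap was reported [12], $s$-wave states were obtained numerically in multi-orbital models at finite $U$ [13,14]. Slave-boson pairing vertices have recently been computed for the Hubbard model [15]. To our knowledge, the crystal-field problem of Refs. [7,8] has had no analytic treatment.

We study the same order of the same expansion, but as an eigenvalue problem on the true Fermi surface. A positive average for one trial function does not exclude a negative eigenvalue, and this changes the conclusions. The excited quartet supplies an attraction of its own, which is strongest in the $A_{1g}$ channel.

Sections II–V define the model and the scattering amplitude. Section VI treats arbitrary $f$ filling. Section VII sets up an expansion in the filling, whose first two orders are treated in Secs. VIII and IX. Section X collects the results and their limits.

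## II. CRYSTAL ELECTRIC FIELDS

The $\Gamma_7$ states are $\sqrt{5/6}\,|\pm\frac32\rangle-\sqrt{1/6}\,|\mp\frac52\rangle$. The $\Gamma_8$ quartet is their orthogonal complement and contains $|\pm\frac12\rangle$. Let $\Pi_7,\Pi_8$ be the projectors and $\Pi=\Pi_7+\Pi_8$. Capital indices $A,B,C,D$ label multiplets, and $\alpha,\beta$ label the six states.

The Coqblin–Schrieffer hybridization [16] is a $2\times6$ matrix $V(\mathbf k)$ with

$$V^\dagger V=3\,\hat v\,P(\hat k)\,\hat v,\qquad \hat v=v_7(k)\Pi_7+v_8(k)\Pi_8 ,$$

$$P(\hat k)=\tfrac1{12}\big[(\mathbf J\cdot\hat k)^2-\tfrac94\big]\big[(\mathbf J\cdot\hat k)^2-\tfrac{25}4\big].\tag{1}$$

Thus $P$ projects on $\mathbf J\cdot\hat k=\pm\frac12$. We allow any ratio $\kappa=v_8^2(k_F)/v_7^2(k_F)>0$; Ref. [8] has $\kappa=1$.

Write $\hat k=(x,y,z)$, $e_2=x^2y^2+y^2z^2+z^2x^2$ and $e_3=x^2y^2z^2$. Then

$$\Pi_7P\,\Pi_7=p\,\Pi_7,\qquad p=\tfrac53e_2 .\tag{2}$$

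The function $p$ vanishes quadratically at the six axis directions, which are the hot spots.

There are 15 Hermitian, time-reversal-even $6\times6$ matrices. Choose an orthonormal basis $T$ of them, adapted to $O_h$ and to the blocks 77, 78 and 88. Inserting the cubic states into Eq. (1) gives $P=\sum_Tf_T(\hat k)\,T$. Table I lists one $f_T$ from each set of partners, up to sign, with $Z_n=2z^n-x^n-y^n$.

**Table I.** Components of $P(\hat k)$.

| | 77 | 78 | 88 |
|---|---|---|---|
| $A_{1g}$ | $\sqrt2\,p$ | – | $1-p$ |
| $E_g$ | – | $\frac{2\sqrt5}{3}(Z_2-Z_4)$ | $\frac16(5Z_4-2Z_2)$ |
| $T_{2g}$ | – | $\frac{\sqrt{15}}{3}xy(1+z^2)$ | $\frac{2}{\sqrt3}xy(1-5z^2)$ |
| $T_{1g}$ | – | $\sqrt5\,xy(x^2-y^2)$ | – |

The 15 functions are linearly independent. They obey the sum rules $\sum_{78}f_T^2=4p(1-p)$ and $\sum_{88}f_T^2=2(1-p)^2$ required by $P^2=P$.

In the 88 block, the squares of the three $T_{2g}$ functions add to $\frac43(e_2-5e_3)$. The squares of the two $E_g$ functions add to $(1-p)^2$ minus this. Since $0\le e_3\le e_2^2/3$,

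$$\sum_{88,\,T_{2g}}f_T^2\le\tfrac45p,\qquad \sum_{88,\,E_g}f_T^2\le(1-p)\big(1-\tfrac95p\big).\tag{3}$$

Angular brackets around a function of direction denote its spherical average. All polynomial averages below follow from

$$\langle x^{2i}y^{2j}z^{2l}\rangle=\frac{(2i-1)!!\,(2j-1)!!\,(2l-1)!!}{(2i+2j+2l+1)!!}.$$

In particular, $\langle p\rangle=\frac13$, $\langle p^2\rangle=\frac{25}{189}$ and $\langle p^3\rangle=\frac{1525}{27027}$.

## III. HAMILTONIAN AND MEAN FIELD

We take $N$ copies (flavors) of the fermions, coupled to one boson per site of a simple cubic lattice of spacing $a$. In the radial gauge,

$$H=\sum_{\rm copies}\Big[\sum_{\mathbf k}\xi_kc^\dagger_{\mathbf k}c_{\mathbf k}+\sum_{\mathbf R}f^\dagger_{\mathbf R}(\hat E+\lambda_{\mathbf R})f_{\mathbf R}+\sum_{\mathbf R}H_{{\rm mix},\mathbf R}\Big]+N\sum_{\mathbf R}\lambda_{\mathbf R}(s_{\mathbf R}^2-Q),$$

$$H_{{\rm mix},\mathbf R}=\frac{s_{\mathbf R}}{\sqrt{N_s}}\sum_{\mathbf k}e^{-i\mathbf k\cdot\mathbf R}c^\dagger_{\mathbf k}V(\mathbf k)f_{\mathbf R}+{\rm H.c.}\tag{4}$$

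Cerium corresponds to $N=Q=1$. Energies are measured from the chemical potential, so $\xi_k=(k^2-k_F^2)/2m_e$. We assume $k_Fa<\pi$, which includes both conduction fillings used in Ref. [8].

We keep all plane waves, so that $H$ has the full lattice periodicity. In real space the hybridization is smooth and confined to non-overlapping spheres around the sites.

At the uniform saddle point let $n_b=s^2$ and $\hat\epsilon=\hat E+\lambda_0$. The eigenvalues $\epsilon_7>0$ and $\epsilon_8=\epsilon_7+\Delta$ of $\hat\epsilon$ are the two Kondo scales. Per site and per copy, stationarity gives

$$n_f+n_b=Q,\qquad \langle H_{\rm mix}\rangle=-2\lambda_0n_b .\tag{5}$$

We assume that the quasiparticle Fermi surface is *regular*: it has only Kramers degeneracy, nonzero velocity and no nesting. The static Lindhard sums are then bounded and continuous.

## IV. FLUCTUATIONS

Consider static fluctuations $\zeta=2\,\delta s/s$ and $\delta\lambda$ of wave vector $\mathbf q$. The $f$ block of the mean-field Hamiltonian $H_0$ is on-site, so $H_{{\rm mix},\mathbf R}=\{\Pi_{\mathbf R},H_0\}-2\hat\epsilon\,\Pi_{\mathbf R}$. Between eigenstates of $H_0$ whose momenta differ by $\mathbf q$, the perturbation is therefore

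$$\delta H_{ij}=\tfrac12\zeta(E_i+E_j)\Pi_{ij}+W_{ij},\qquad W=\sum_AW_A\Pi_A,\qquad W_A=\delta\lambda-\zeta\epsilon_A .\tag{6}$$

Below, $i$ runs over occupied states and $j$ over empty states, and sums are per site and per copy. The second-order energy is

$$\mathcal E=\tfrac14\lambda_0n_b\zeta^2+n_b\zeta\,\delta\lambda-\sum_{ij}\frac{|\delta H_{ij}|^2}{E_j-E_i}.$$

The double commutator $[\Pi_{-\mathbf q},[H_0,\Pi_{\mathbf q}]]$ and the anticommutator $\{\Pi,H_0\}$, together with Eq. (5), give two sum rules:

$$\sum_{ij}(E_j-E_i)|\Pi_{ij}|^2=\lambda_0n_b,\qquad \sum_i|E_i|\Pi_{ii}=\lambda_0n_b-\langle\hat\epsilon\rangle\le\lambda_0n_b .\tag{7}$$

Now use the identity

$$|\delta H_{ij}|^2={\rm Re}\big[(W+\zeta E_i\Pi)^*_{ij}(W+\zeta E_j\Pi)_{ij}\big]+\tfrac14\zeta^2(E_j-E_i)^2|\Pi_{ij}|^2 .$$

By the first sum rule, its last term cancels the bare boson term. This leaves

$$\mathcal E=n_b\zeta\,\delta\lambda-\sum_{ij}\frac{{\rm Re}\big[(W+\zeta E_i\Pi)^*_{ij}(W+\zeta E_j\Pi)_{ij}\big]}{E_j-E_i}\equiv\tfrac12(\zeta,\delta\lambda)\,\mathcal M(\mathbf q)\,(\zeta,\delta\lambda)^T .\tag{8}$$

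The matrix $\mathcal M$ is the inverse of the dressed boson propagator. The saddle point is always a maximum in $\delta\lambda$. It is stable if it is then a minimum in $\zeta$, that is, if $\det\mathcal M<0$.

## V. QUASIPARTICLE SCATTERING AMPLITUDE

On the Fermi surface only $W$ survives in Eq. (6). Boson exchange therefore produces an interaction between the multiplet densities,

$$U_{AB}(\mathbf q)=-\frac1N\,\mathbf d_A^T\mathcal M(\mathbf q)^{-1}\mathbf d_B,\qquad \mathbf d_A=(-\epsilon_A,1)^T .\tag{9}$$

Let $u(\mathbf k)$ be the $6\times2$ matrix of $f$ amplitudes of the Kramers pair at $\mathbf k$, and let $F=uu^\dagger$. We consider pairs within one copy, which are the only pairs present at $N=1$. The pseudospin-singlet amplitude is

$$K(\mathbf k,\mathbf k')=\tfrac12\sum_{AB}U_{AB}(\mathbf k-\mathbf k')\,{\rm tr}\big[\Pi_AF(\mathbf k')\Pi_BF(\mathbf k)\big].\tag{10}$$

It acts on gap functions $\varphi$ with the measure $d\mu=a^3dS/[(2\pi)^3|\nabla E|]$. Its Rayleigh quotient is

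$$\Lambda[\varphi]=\frac{\frac12\sum_{\mathbf R}\sum_{\alpha\beta}U_{\alpha\beta}(\mathbf R)\,|\Psi_{\alpha\beta}(\mathbf R)|^2}{\int d\mu\,\varphi^2},\qquad \Psi(\mathbf R)=\int d\mu\,\varphi\,F\,e^{i\mathbf k\cdot\mathbf R}.\tag{11}$$

Let $\Lambda_\eta$ be the infimum over the representation $\eta$. A negative value signals an instability, with $T_c\sim\epsilon_7e^{-1/|\Lambda_\eta|}$.

## VI. RESULTS—ARBITRARY FILLING

**Sign of the quartet interaction.** Use $W_7$ and $W_8$ as coordinates in Eq. (8), and call the resulting matrix $\tilde{\mathcal M}$. Equation (9) becomes $NU=-\tilde{\mathcal M}^{-1}$, so

$$NU_{88}=-\tilde{\mathcal M}_{77}/\det\tilde{\mathcal M}.$$

At a stable saddle point, $U_{88}$ therefore has the sign of $\mathcal E$ on the line $W_8=0$.

On that line $\delta\lambda=\zeta\epsilon_8$ and $W=\zeta\Delta\Pi_7$. Define $\chi_A(\mathbf q)=\sum_{ij}|\Pi_{A,ij}|^2/(E_j-E_i)$. For $E_i<0<E_j$ we have

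$$|E_i+E_j|\le E_j-E_i,\qquad |E_iE_j|\le|E_i|(E_j-E_i).$$

The Schwarz inequality gives $\sum|\Pi_{7,ij}||\Pi_{ij}|\le n_f$. With the second sum rule in Eq. (7),

$$\mathcal E/\zeta^2\le n_b\epsilon_8+n_b\lambda_0+n_f\Delta-\Delta^2\chi_7 .$$

Hence, at any stable saddle point,

$$U_{88}(\mathbf q)<0\quad\text{whenever}\quad\Delta^2\chi_7(\mathbf q)>n_b(\lambda_0+\epsilon_8)+n_f\Delta .\tag{12}$$

**Large splitting.** Let $\Delta\to\infty$ while the other mean-field parameters tend to those of a $\Gamma_7$ lattice with $n_b>0$, $\epsilon_7>0$ and a regular Fermi surface. Then $\chi_7(\mathbf q)$ tends to a continuous function, which is positive by the first sum rule. So the inequality in Eq. (12) eventually holds for all $\mathbf q$.

Stability also follows. On the line $W_7=0$, the $|\Pi_{ij}|^2$ term of Eq. (8) is positive, and so

$$\mathcal E/\zeta^2\ge n_b\epsilon_7-\Delta\sum_{ij}|\Pi_{ij}||\Pi_{8,ij}|-\Delta^2\chi_8 .$$

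By the eigenvalue equation, a state with $E<\epsilon_8/2$ has $\Gamma_8$ amplitude $sV_8^\dagger u_c/(E-\epsilon_8)=O(1/\Delta)$. Here $u_c$ is its conduction part and $V_8=V\Pi_8$. Split the sums at $E_j=\epsilon_8/2$.

- Below this energy, $\Pi_{8,ij}=O(\Delta^{-2})$ with square-summable coefficients. Both corrections are $O(1/\Delta)$.
- Above it, $\sum|\Pi_{8,ij}|^2$ is at most the $\Gamma_8$ occupancy, which is $O(\Delta^{-2})$. Equation (7) gives $\sum|\Pi_{ij}|^2\le2\lambda_0n_b/\epsilon_8$. Both corrections are $O(\Delta^{-1/2})$.

Thus $\mathcal E>0$ on this line for large $\Delta$. Since $\mathcal M_{\lambda\lambda}<0$, it follows that $\det\mathcal M<0$ for all $\mathbf q$.

**Hot spots.** At $\Delta=\infty$ the plane wave at $k_F\hat z$ does not hybridize, so it lies on the Fermi surface. For large finite $\Delta$ this crossing persists at a point $k_0\hat z$.

The state there has $J_z=\pm\frac12$ modulo 4, whereas $\Gamma_7$ has $J_z=\pm\frac32$ modulo 4. Therefore $F=F_8P(\hat z)$ exactly, with weight $F_8>0$, and only $U_{88}$ acts between hot spots.

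The overlap $\frac12{\rm tr}\,P(\hat k)P(\hat k')$ equals 1 for parallel or antiparallel axes and $\frac14$ for perpendicular axes. Put $\mathbf q_\parallel=2k_0\hat z$ and $\mathbf q_\perp=k_0(\hat z-\hat x)$. The $6\times6$ matrix of values of $K$ at the hot spots has the even-parity eigenvalues

$$A_{1g}:\quad F_8^2\big[U_{88}(0)+U_{88}(\mathbf q_\parallel)+U_{88}(\mathbf q_\perp)\big],$$

$$E_g:\quad F_8^2\big[U_{88}(0)+U_{88}(\mathbf q_\parallel)-\tfrac12U_{88}(\mathbf q_\perp)\big].\tag{13}$$

Because $K$ is continuous, narrow bumps at the six points give trial functions for which $\Lambda[\varphi]$ has the same signs. We have shown the following.

- **For any $Q$, including $Q=1$, and all sufficiently large $\Delta$, the saddle point is stable, $U_{88}(\mathbf q)<0$ for every $\mathbf q$, and $\Lambda_{A_{1g}}<0$.**
- At any stable saddle point with such hot spots, $\Lambda_{A_{1g}}<0$ if the inequality (12) holds at $0$, $\mathbf q_\parallel$ and $\mathbf q_\perp$.
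- In that case $\Lambda_{E_g}<0$ too, provided $|U_{88}(\mathbf q_\perp)|<2|U_{88}(0)+U_{88}(\mathbf q_\parallel)|$.

For parameter set (a) of Ref. [8], Eq. (12) asks for $\chi_7>0.04/\epsilon_7$, while the natural size of $\chi_7$ is $1/\epsilon_7$. This suggests that the condition is easily met there, but we have not evaluated $\chi_7$ for those parameters.

## VII. EXPANSION IN THE FILLING

To obtain magnitudes, we let $Q\to0$ after $N\to\infty$. We hold fixed $k_Fa$, $\kappa$ and

$$r=\frac{\epsilon_7}{\epsilon_8}<1,\qquad \bar n=\frac{n_f}{Q},\qquad m=\frac{\epsilon_7^2}{3n_bv_7^2}.$$

Here $m$ is essentially the inverse mass enhancement. The heavy Kondo limit $\bar n\to1$, $m\to0$ may be taken afterwards.

Let $\rho$ be the conduction density of states per spin and $\gamma_A=\rho v_A^2$. Both $\epsilon_A/E_F$ and the phase shifts $\pi n_b\gamma_A/\epsilon_A$ are $O(Q)$. The Fermi surface therefore tends to the sphere assumed in Refs. [3,6–8]. As in those works, the interaction separates into a local term and a non-local correction.

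Integrating out the fermions gives the energy per copy,

$$\Omega=\sum_{\mathbf R}\lambda_{\mathbf R}(s^2_{\mathbf R}-Q)-\int\frac{d\omega}{2\pi}{\rm Tr}\ln(1-g\Sigma),\qquad\Sigma_{\mathbf R}=\frac{s_{\mathbf R}^2}{i\omega-\hat\epsilon-\delta\lambda_{\mathbf R}}.\tag{14}$$

Here $g(\mathbf R,i\omega)$ is the Fourier transform of $V^\dagger V/(i\omega-\xi_k)$. At a stationary point we may equally well define $\zeta=\delta s^2/n_b$, and we now do so.

**First order in $g\Sigma$.** This term is $\sum_{\mathbf R}s_{\mathbf R}^2\sum_\alpha\gamma_\alpha\ln(\epsilon_\alpha+\delta\lambda_{\mathbf R})$, plus a constant times $\sum_{\mathbf R}s_{\mathbf R}^2$. It gives $n_f=2n_b\gamma_7(1+2\kappa r)/\epsilon_7$ and

$$\mathcal E_0=Q\big(\zeta\,\delta\lambda-\tfrac12\beta\,\delta\lambda^2\big),\qquad\beta=\frac b{\epsilon_7},\qquad b=\bar n\,\frac{1+2\kappa r^2}{1+2\kappa r}<1 .$$

Inverting this form in Eq. (9) yields the on-site interaction

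$$U^0_{AB}=\frac{\epsilon_A+\epsilon_B-\beta\epsilon_A\epsilon_B}{NQ}.\tag{15}$$

The last term is attractive. It grows quadratically with the level energies, while the repulsion grows only linearly.

**Second order in $g\Sigma$.** The frequency integral converges at $\omega\sim\epsilon_8\ll E_F$. We may therefore put $g=\mathcal G(\mathbf R)-i\pi\,{\rm sgn}(\omega)\,\mathcal J(\mathbf R)$, where $\mathcal G$ and $\mathcal J$ are Hermitian and even in $\mathbf R$. Rotating the frequency contour gives the intersite energy

$$\frac12\sum_{\mathbf R\ne\mathbf R'}\sum_{CD}Y_{CD}(\mathbf R-\mathbf R')\int_0^\infty\frac{s_{\mathbf R}^2s_{\mathbf R'}^2\,d\omega}{(\omega+\epsilon_C+\delta\lambda_{\mathbf R})(\omega+\epsilon_D+\delta\lambda_{\mathbf R'})},$$

$$Y_{CD}=2\,{\rm Re}\,{\rm tr}\big[\mathcal G\,\Pi_C\,\mathcal J\,\Pi_D\big].$$

Call its Hessian $\mathcal M_1$. The correction to Eq. (9) is $N^{-1}(\mathcal M_0^{-1}\mathbf d_A)^T\mathcal M_1(\mathcal M_0^{-1}\mathbf d_B)$, where $-\mathcal M_0^{-1}\mathbf d_A=(\beta\epsilon_A-1,\epsilon_A)^T/Q$. For $\mathbf R\neq0$ this is

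$$U^1_{AB}(\mathbf R)=\frac{n_b^2}{NQ^2}\sum_{CD}Y_{CD}(\mathbf R)\int_0^\infty d\omega\,h_{AC}h_{BD},\qquad h_{AC}=\frac{\beta\epsilon_A-1}{\omega+\epsilon_C}-\frac{\epsilon_A}{(\omega+\epsilon_C)^2}.\tag{16}$$

**Errors.** The exact second variation of Eq. (14) contains $\tilde g=(1-g\Sigma)^{-1}g$ in place of $g$. The sphere $k=k_F$ avoids the Bragg planes. Near it, the dressing adds to $i\omega-\xi_k$ a smooth, spin-independent term of order $Q$ whose imaginary part has the sign of $\omega$. Elsewhere the relative change is $O(Q)$. Consequently $\tilde g\to g$ at each $\mathbf R$, and stationary phase gives $\tilde g=O(1/R)$ uniformly.

In momentum space, both poles of the two-propagator loop lie on the same side of the real axis. The loop is bounded except for a logarithm at $|\mathbf q+\mathbf G|=2k_F$, where $\mathbf G$ is a reciprocal lattice vector. This logarithm is cut off at order $Q$.

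It follows that the saddle point is stable and that Eq. (15) holds uniformly in $\mathbf q$, with relative error $O(Q\ln Q)$. Terms quadratic in $\mathcal M-\mathcal M_0$ have relative size $O(Q^2\ln^2Q)$. For smooth $\varphi$ we have $\Psi(\mathbf R)=O(1/R)$. The terms of Eq. (11) that are linear in the loop are then uniformly $O(R^{-4})$, and the limit may be taken term by term. Thus, when $\Psi(0)=0$, Eq. (16) gives $\Lambda[\varphi]$ with an error $o(Q/N)$.

## VIII. RESULTS—LOCAL LIMIT

At leading order, with $\mathcal Z$ the conduction weight of a quasiparticle,

$$F=3n_b\mathcal Z\,\frac{\hat v}{\hat\epsilon}P\frac{\hat v}{\hat\epsilon},\qquad d\mu=\frac{\rho\,d^2\hat k}{4\pi\mathcal Z},\qquad \mathcal Z^{-1}=\frac{1+m}{m}\,\nu,$$

$$\nu=t+(1-t)p,\qquad t=\frac{\kappa r^2+m}{1+m}.$$

Equations (11) and (15) then give

$$\Lambda[\varphi]=C\,\frac{\sum_Tc_T\langle\varphi f_T\rangle^2}{\langle\nu\varphi^2\rangle},\qquad C=\frac{3\bar n}{4N(1+m)(1+2\kappa r)}.\tag{17}$$

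The coefficient $c_T$ depends only on the block containing $T$:

$$c_{77}=2-b,\qquad c_{78}=\kappa r(1+r-b),\qquad c_{88}=\kappa^2r^2(2r-b).$$

The nonzero eigenvalues are those of the matrix $Cc_T\langle f_Tf_{T'}/\nu\rangle$. By Table I, it splits into $2\times2$ blocks for $A_{1g}$, $E_g$ and $T_{2g}$, and a $1\times1$ block for $T_{1g}$. Odd-parity pairs have no on-site amplitude, so their coupling vanishes at this order.

**Threshold.** The matrix $\langle f_Tf_{T'}/\nu\rangle$ is positive definite. By Sylvester's law of inertia, the eigenvalues have the signs of the $c_T$. Now $c_{77}$ and $c_{78}$ are positive, and $c_{88}<0$ exactly when

$$2r+2(2-\bar n)\kappa r^2<\bar n .\tag{18}$$

For $\kappa=\bar n=1$ this reads $r<(\sqrt3-1)/2$. Assume Eq. (18) from now on. It implies $\kappa r^2<\frac12$, and hence $t<1$.

**The $A_{1g}$ coupling.** Put $I_n=\langle p^n/\nu\rangle$. Gap functions with $\langle\varphi p\rangle=0$ avoid the repulsion $c_{77}$. Optimizing over them gives

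$$\Lambda_{A_{1g}}\le Cc_{88}S,\qquad S=\max_{\langle\varphi p\rangle=0}\frac{\langle\varphi\rangle^2}{\langle\nu\varphi^2\rangle}=I_0-\frac{I_1^2}{I_2}.\tag{19}$$

The choice $\varphi=\frac{25}{63}-p$ shows that

$$S^{-1}\le\tfrac{25}4t+\tfrac{1675}{1716}(1-t)<1+\tfrac{21}4t .\tag{20}$$

**Comparison with $E_g$ and $T_{2g}$.** Dropping the repulsion $c_{78}$ gives $\Lambda_\eta\ge Cc_{88}S_\eta$, where $S_\eta=\langle f_T^2/\nu\rangle$ for the 88 function of that representation. It suffices to show that $S_\eta<S$.

Let $\sigma=I_1/I_2$, which exceeds 1. The identities $tI_0+(1-t)I_1=1$ and $tI_1+(1-t)I_2=\frac13$ give

$$\sigma=3(1-tS)\le3,\qquad I_2=\frac1{3[1+t(\sigma-1)]}.$$

Therefore $I_1\le1/(1+2t)$ and $I_2(\sigma-1)\le2/[3(1+2t)]$.

For $T_{2g}$, Eqs. (3) and (20) give

$$S_{T_{2g}}\le\frac4{15(1+2t)}<\frac1{1+21t/4}<S .$$

For $E_g$, Eq. (3) gives

$$2S_{E_g}\le I_0-\tfrac{14}5I_1+\tfrac95I_2=S+I_2(\sigma-1)\big(\sigma-\tfrac95\big).$$

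If $\sigma\le\frac95$, the last term is not positive and we are done. Otherwise it is at most $(\frac45-2tS)/(1+2t)$. This is less than $S$, because Eq. (20) gives $S(1+4t)>\frac45$ for $t<1$. Hence $S_{E_g}<S$.

**Small $t$.** Near each hot spot $p\simeq\frac53\theta^2$, so $I_0=\frac9{10}\ln(1/t)+O(1)$. The eigenvalue lies between $Cc_{88}\langle(1-p)^2/\nu\rangle$ and $Cc_{88}S$. Both averages equal $I_0+O(1)$.

The results in the limit $Q\to0$ are as follows.

- **The local interaction has an attractive channel if and only if Eq. (18) holds.** It then has exactly one attractive multiplet in each of $A_{1g}$, $E_g$ and $T_{2g}$. The local $T_{1g}$ interaction is always repulsive.
- **Whenever Eq. (18) holds, $A_{1g}$ is strictly the leading instability**, and

$$\Lambda_{A_{1g}}<-\frac{3\bar n\kappa^2r^2}{4N}\;\frac{\bar n-2r-2(2-\bar n)\kappa r^2}{(1+m)(1+2\kappa r)^2(1+21t/4)}.\tag{21}$$

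- As $t\to0$, $\Lambda_{A_{1g}}=Cc_{88}[\frac9{10}\ln(1/t)+O(1)]$. In the heavy Kondo limit this gives

$$N\Lambda_{A_{1g}}\simeq-\frac{27}{20}\,r^2\ln\frac1r\quad(\kappa=1,\ r\ll1),$$

$$N\Lambda_{A_{1g}}\simeq-\frac{27}{160}\ln\frac1{\kappa r^2}\quad(\kappa r\gg1,\ \kappa r^2\ll1).\tag{22}$$

The second line shows that $N|\Lambda_{A_{1g}}|$ can be arbitrarily large when the quartet hybridizes much more strongly than the doublet. The limit $Q\to0$ is taken first and is not uniform in that regime.

## IX. RESULTS—INCLUDING NON-LOCAL INTERACTIONS

### A. All even-parity representations

Here $k_Fa<\pi$, $r$ and $\kappa$ are arbitrary, and Eq. (18) need not hold. With $M=V^\dagger V$, the lattice Fourier transform of $Y$ is, up to a constant from $\mathbf R=0$,

$$Y_{CD}(\mathbf q)=-2\sum_{\mathbf G}\mathcal P\!\!\int\frac{a^3d^3l}{(2\pi)^3}\,\delta(\xi_l)\,\frac{{\rm Re}\,{\rm tr}[M(\mathbf l+\mathbf q+\mathbf G)\Pi_CM(\mathbf l)\Pi_D]}{\xi_{\mathbf l+\mathbf q+\mathbf G}}.$$

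This is bounded except at $|\mathbf q+\mathbf G|=2k_F$. At $q=2k_F$ the denominator is nonnegative and vanishes at $\mathbf l=-\mathbf q/2$, so the integral diverges logarithmically. At that point the trace equals $2w_Cw_D$, with $w_7=3v_7^2p$ and $w_8=3v_8^2(1-p)$.

Let $F_A=\frac12{\rm tr}\,\Pi_AF$. At $\mathbf k'=-\mathbf k$, the trace in Eq. (10) equals $2F_AF_B$. Near backscattering, the non-local kernel is therefore

$$K^1(\mathbf k,\mathbf k')=-c\,\ln\frac{k_F}{|\mathbf k+\mathbf k'|}\int_0^\infty d\omega\Big[\sum_{AC}F_Aw_Ch_{AC}(\omega)\Big]^2+O(1),\qquad c>0 .\tag{23}$$

The bracket has a double pole at $\omega=-\epsilon_8$ with coefficient $-w_8\sum_AF_A\epsilon_A\ne0$. The integral is thus strictly positive.

Pairing from a backscattering singularity is the idea of Kohn and Luttinger [17]. The singularity here is a full logarithm, and it attracts in even parity.

Choose 16 points $\mathbf k_i$ on the sphere with distinct images under the elements $o$ of $O_h$. Require that $|\mathbf k_i-o\mathbf k_j+\mathbf G|=2k_F$ hold only for $i=j$, $\mathbf G=0$ and $o$ the inversion. Generic points have this property, since $|\mathbf G|>2k_F$ for $\mathbf G\neq0$ ensures that none of the other equations holds identically.

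For an even representation $\eta$, place a smooth bump of unit integral and radius $\theta$ at each $o\mathbf k_i$. Weight it by the character $\chi_\eta(o)$, and call the sum $\varphi_i$. Because $\chi_\eta(-o)=\chi_\eta(o)$, Eq. (23) gives

$$\langle\varphi_i|K^1|\varphi_j\rangle=-c_i\,\delta_{ij}\ln(1/\theta)+O(1),\qquad c_i>0 .$$

Fix $\theta$ so small that this matrix is negative definite, and project the $\varphi_i$ radially onto the true Fermi surface. The condition $\Psi(0)=0$ amounts to at most 15 real linear equations, so a nonzero combination of the 16 functions satisfies it. All on-site terms drop out for that combination, and the error estimate of Sec. VII applies.

- **For all sufficiently small $Q$, $\Lambda_\eta\le-c_\eta Q/N$ in each of $A_{1g}$, $A_{2g}$, $E_g$, $T_{1g}$ and $T_{2g}$**, with $c_\eta>0$ independent of $Q$.

### B. The $T_{1g}$ coupling of an isolated doublet

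Take $\Delta=\infty$ and the heavy Kondo limit. Then $\beta=1/\epsilon_7$, $n_b\gamma_7=Q\epsilon_7/2$ and $\int h_{77}^2\,d\omega=1/(3\epsilon_7)$. No on-site $T_{1g}$ pair exists in this case.

Write $w=3p=1-K_4$, where $K_4=1-5e_2$ is the cubic harmonic with $l=4$. Since the hybridization spheres do not overlap, the propagator between different sites is purely on-shell:

$$g(\mathbf R,i0^+)=-i\pi\gamma_7\mathcal H,\qquad\mathcal H=h_0^{(1)}(k_FR)-K_4(\hat R)\,h^{(1)}_4(k_FR).$$

Here $h^{(1)}_l$ are spherical Hankel functions. It follows that $Y_{77}=2\pi\gamma_7^2\,{\rm Im}\,\mathcal H^2$. Equations (11) and (16) become

$$\Lambda[\varphi]=\frac{\pi Q}{12N\langle w\varphi^2\rangle}\sum_{\mathbf R\ne0}\psi(\mathbf R)^2\,{\rm Im}\,\mathcal H^2,\qquad\psi(\mathbf R)=\big\langle w\varphi\,e^{ik_F\hat k\cdot\mathbf R}\big\rangle .\tag{24}$$

At low conduction density $n_c=(k_Fa)^3/3\pi^2$, the sum tends to $(4/3\pi n_c)\int X^2dX\,\langle\cdots\rangle_{\hat R}$, with $X=k_FR$.

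Let $w\varphi$ be any finite sum of $T_{1g}$ harmonics. All of them have $l\ge4$, so $\psi=O(X^4)$. This compensates $\mathcal H=O(X^{-5})$, and $X^2\mathcal H^2\psi^2$ is regular at the origin. It is also $O(X^{-2})$ throughout the first quadrant. We may therefore rotate the contour to $X=i\tau$.

Let $i_l$ and $k_l$ be the modified spherical Bessel functions, with $k_0=e^{-\tau}/\tau$. On the imaginary axis $\mathcal H=-(k_0-K_4k_4)$, and $\psi$ is real. Thus

$$\Lambda[\varphi]=-\frac{Q}{9Nn_c\langle w\varphi^2\rangle}\int_0^\infty\tau^2d\tau\,\Big\langle(k_0-K_4k_4)^2\,\big\langle w\varphi\,e^{-\tau\hat k\cdot\hat R}\big\rangle^2_{\hat k}\Big\rangle_{\hat R}<0 .\tag{25}$$

Every such gap function is attractive. The argument fails for $E_g$ and $T_{2g}$, whose $l=2$ components make the rotated integral diverge at the origin.

For an explicit bound, take $w\varphi=\Phi\propto xy(x^2-y^2)$ with $\langle\Phi^2\rangle=1$. The inner average in Eq. (25) is then $i_4(\tau)\Phi(\hat R)$. In averages against cubic invariants, $\Phi^2$ may be replaced by $\frac{105}4(e_2+3e_3-4e_2^2)$. This gives

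$$\langle K_4\Phi^2\rangle=\tfrac{18}{143},\qquad\langle K_4^2\Phi^2\rangle=\tfrac{356}{2431},\qquad\langle\Phi^2/w\rangle\le\tfrac{21}4\langle1-3e_2\rangle=\tfrac{21}{10},$$

where the last step uses $e_3\le e_2^2/3$.

The radial integrals are $a_{ll'}=\int_0^\infty\tau^2i_4^2k_lk_{l'}\,d\tau$. The addition theorems give $\tau i_4k_l=\int_0^1\pi_l(u)e^{-2\tau u}du$, with the Legendre polynomials $\pi_0=P_4(1-2u)$ and $\pi_4=P_4(1-2u^2)$. Hence

$$a_{ll'}=\frac12\int_0^1\!\!\int_0^1\frac{\pi_l(u)\pi_{l'}(u')}{u+u'}\,du\,du' .$$

Each monomial integrates in closed form:

$$\int_0^1\!\!\int_0^1\frac{u^iu'^j}{u+u'}\,du\,du'=\frac{B_i+B_j}{i+j+1},\qquad B_i=\int_0^1\frac{u^i\,du}{1+u}.$$

The resulting finite sums are

$$a_{00}=\frac{\ln2}9-\frac7{108}=0.01220,\qquad a_{04}=0.02213,\qquad a_{44}=0.08707 .$$

The integral in Eq. (25) equals $a_{00}-\frac{36}{143}a_{04}+\frac{356}{2431}a_{44}=0.01938$.

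- **For an isolated doublet in the heavy Kondo limit, with $Q\to0$ and then $n_c\to0$, the interaction is negative definite on $T_{1g}$ harmonics, and**

$$\Lambda_{T_{1g}}\le-1.0\times10^{-3}\,\frac{Q}{Nn_c}.\tag{26}$$

## X. DISCUSSION

Our conclusions compare with those of Refs. [7,8] as follows.

- The $T_{1g}$ instability is established analytically at small $Q$, for every splitting and every $k_Fa<\pi$. It is entirely non-local in origin, as the numerical work indicated.
- The $E_g$ channel, left open there, is attractive in the same regime. So is $T_{2g}$.
- The $A_{1g}$ channel, judged there to have no instability, is attractive at large splitting for any $Q$.
- At small $Q$, $T_{1g}$ is not the leading channel once Eq. (18) holds. Its coupling is $O(Q/N)$, whereas that of $A_{1g}$ is $O(1/N)$.

The mechanism of the $A_{1g}$ attraction is visible in Eq. (6). An electron in a level at energy $\epsilon_A$ couples to the boson amplitude with strength $\epsilon_A$. A high-lying level therefore couples strongly to a mode whose stiffness is set by the much smaller Kondo scale of the doublet. The hot spots expose this attraction, because the repulsive $\Gamma_7$ component is absent there by symmetry. No magnetic or orbital critical point is needed, and the vertex corrections invoked in Ref. [14] play no part.

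All of these statements concern the static kernel at order $1/N$. Self-energy corrections and spin fluctuations affect the coupling at higher order [5] and may matter at $N=1$. At $Q=1$ we have determined the sign of the $A_{1g}$ coupling, but neither its size nor whether it leads. We have not confirmed or excluded the numerical $T_{1g}$ value reported for $Q=1$ in Ref. [8]. For $\kappa=1$ and the ratio $r\approx0.03$ used there, Eq. (22) gives couplings of a few times $10^{-3}/N$, far too small to explain the transition temperature of CeCu$_2$Si$_2$. A substantial coupling from this mechanism requires the excited level to hybridize much more strongly than the ground doublet.
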